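\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\scrA}{\mathscr A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Fl}{\mathcal F\!\ell}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
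\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}

\begin{document}

\title[Euler obstructions of Schubert varieties]{Euler obstructions of Schubert varieties in\\ twisted affine flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Steinberg factorization for the local Euler obstructions of affine Schubert varieties. For every simple group over $\bbC(\!(t)\!)$ other than a ramified odd unitary group, it applies to all Iwahori orbit closures in the twisted affine Grassmannian, and to almost all Schubert varieties in every partial affine flag variety. It reduces their Euler obstructions to finitely many cases, so that these are uniformly bounded and vanish beyond a fixed codimension. For odd unitary groups, we compute the Euler obstructions of all spherical Schubert varieties at both special vertices. This determines the characteristic cycles of all objects in every ramified Satake category over $\bbC$.
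\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over the Laurent series field $F=\bbC(\!(t)\!)$. Every pair of points in its Bruhat-Tits building defines a Schubert variety $X$ in a twisted partial affine flag variety. We study the singularities of $X$ through MacPherson's local Euler obstruction $\Eu_X$, cf.~\cite{Ma74}. This is the constructible function which corresponds to the conormal variety of $X$. It takes the value $1$ at smooth points, and it is the information needed to pass from the stalks of a perverse sheaf to its characteristic cycle.

If $G$ is split and $X$ is a spherical Schubert variety in the affine Grassmannian, then Evens-Mirkovi\'c \cite{EM99} prove that $\Eu_X$ vanishes on the boundary of $X$. They deduce that microlocal multiplicities are weight multiplicities, and that the boundary is the singular locus. For non-split groups, Haines-Richarz \cite{HR20} classify the smooth spherical Schubert varieties. Their list contains {\em exotic} cases for odd unitary groups, which are related to good reduction of Shimura varieties and show that the theorem of Evens-Mirkovi\'c cannot hold as it stands. They conjecture a description of the smooth locus, since proved by Besson-Hong \cite{BH} and by Pappas-Zhou \cite{PZ}, and they ask which singularities occur. As far as we know, the Euler obstructions and characteristic cycles have not been determined in the twisted case.

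We determine them for all groups and all special vertices. Our main result goes beyond the spherical case, and appears to be new already for $\SL_n$. It shows that the vanishing theorem of Evens-Mirkovi\'c is the first case of a tensor product formula which holds at every parahoric level.

\subsection{Statement of the results}
By the standard reductions (cf.~\cite[\S3]{HR20}, \cite[\S6]{PR08}) we may assume that $G$ is simply connected and absolutely almost simple. Let $\scrA$ be an apartment, $W$ the affine Weyl group, $W_0$ the finite Weyl group, and $\Sigma$ the \'echelonnage root system. For $b\in\scrA$, let $P_b\subset LG$ be the parahoric subgroup. We identify the points of $\Fl_b=LG/P_b$ with the $G(F)$-orbit of $b$ in the building. For $a,b\in \scrA$, let
\[
X^\circ(a,b)=P_a\cdot b\ \subset\ X(a,b)\ \subset\ \Fl_b
\]
be the orbit and its reduced closure. If $b$ is a special vertex, then $\Fl_b$ is a twisted affine Grassmannian. The spherical Schubert varieties of \cite{HR20} for the adjoint group are the varieties $X(x,x+\mu)$, where $x$ is special and $\mu$ is a dominant translation in its Iwahori-Weyl group.

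Suppose first that $G$ is not a ramified odd unitary group. Equivalently, the relative root system is reduced.

\begin{thm}\label{sph_thm}
If $x$ and $y$ are special vertices, then $\Eu_{X(x,y)}$ vanishes outside $X^\circ(x,y)$.
\end{thm}

We record the Euler obstruction of $X(a,b)$ as a function $E_{a,b}$ on $\scrA\times\scrA$. It is supported on $Wa\times Wb$ and is given by $E_{a,b}(wa,wc)=\Eu_{X(a,b)}(c)$ for $w\in W$, $c\in Wb$, with value $0$ if $c\notin X(a,b)$. Such functions are multiplied like matrices:
\[
(E*E')(a,c)=\sum_{b}E(a,b)E'(b,c).
\]
We say that $x$ lies {\em between} $a$ and $b$ if $\al(x-a)\,\al(b-x)\geq 0$ for all $\al\in\Sigma$. A vector is {\em restricted} if its dominant $W_0$-conjugate $v$ satisfies $\al(v)<1$ for all simple roots $\al\in \Sigma$.

\begin{thm}\label{fact_thm}
Suppose that some special vertex lies between $a$ and $b$. Then there are special vertices $x,y$ such that $x-a$, $y-x$, $b-y$ lie in one closed Weyl chamber, and $x-a$, $b-y$ are restricted. For any such $x,y$,
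\[
E_{a,b}\,=\,E_{a,x}*E_{x,y}*E_{y,b},
\]
where $E_{x,y}$ is the characteristic function of the $W$-orbit of $(x,y)$. In particular, if $x$ is special, $b-x$ is dominant and restricted, and $\la$ is a dominant coweight of $\Sigma$, then
\begin{equation}\label{Steinberg}
\Eu_{X(x,\,b+\la)}(c)\,=\,\sum_{\nu\in W_0\la}\Eu_{X(x,b)}(c-\nu).
\end{equation}
\end{thm}

The hypothesis is automatic if $a$ or $b$ is special. Hence the theorem covers {\em all} Schubert varieties in twisted affine Grassmannians, including the Iwahori orbit closures. The hypothesis also holds whenever $|\al(b-a)|\geq 1$ for all $\al\in\Sigma$, so that it covers a set of Schubert varieties of density one in each partial affine flag variety. In the full flag variety, it singles out the lowest two-sided cell of $W$, cf.~\cite{Shi87}. Up to the action of $W$, only finitely many pairs of facets occur in the two outer factors.

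\begin{cor}\label{bound_cor}
Let $h$ be the sum of the heights of the positive roots in $\Sigma$. There is a constant $c(G)$ with the following property. If some special vertex lies between $a$ and $b$, then
\[
\sum_{c\in Wb}|\Eu_{X(a,b)}(c)|\,\leq\, c(G),
\]
and $\Eu_{X(a,b)}$ vanishes on all $P_a$-orbits of codimension greater than $4h$.
\end{cor}

By contrast, neither the number of orbits in $X(a,b)$ nor the local intersection cohomology is bounded.

Now let $G=\SU_{2n+1}$ be a ramified odd unitary group. There are two kinds of special vertices $x$, cf.~\cite[\S5]{HR20}. One is absolutely special, and we call the other one {\em exotic}. In both cases the spherical Schubert varieties are indexed by partitions $\mu=(\mu_1\geq\dots\geq\mu_n\geq0)$. Put
\[
\mathsf E_\mu\,=\,\sum_{\nu\in\bbZ^n}\Eu_{X(x,x+\mu)}(x+\nu)\,z_1^{\nu_1}\cdots z_n^{\nu_n}.
\]
Let $m_0(z)=1$ and $m_l(z)=z^l+z^{-l}$ for $l\geq1$. Let $\chi_j(z_1,\dots,z_k)$ be the character of the representation $\wedge^j\bbC^{2k+1}$ of $\SO_{2k+1}$.

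\begin{thm}\label{unitary_thm}
i\textup{)} If $x$ is absolutely special, then
\[
\mathsf E_\mu\,=\,\sum_l\ \prod_{l_i\geq1}(z_i-2+z_i^{-1})\,m_{l_i-1}(z_i),
\]
where $l$ runs through the distinct rearrangements of $\mu$.\smallskip\\
ii\textup{)} Let $x$ be exotic. Let $j$ be the number of parts of $\mu$ equal to $1$, and let $\mu^\flat$ be obtained from $\mu$ by replacing these parts by $0$. Then
\[
\mathsf E_\mu\,=\,\sum_l\ \chi_j(z_i: l_i=0)\prod_{l_i\geq2}(z_i^2-2+z_i^{-2})\,m_{l_i-2}(z_i),
\]
where $l$ runs through the distinct rearrangements of $\mu^\flat$.
\end{thm}

For arbitrary $G$ and special $x$, let $\IC_\mu$ be the intersection complex of $X(x,x+\mu)$. Let $V_\mu$ be the corresponding representation under the ramified geometric Satake equivalence \cite{Zhu15, Ri16}, and let $d_\mu(\nu)$ be its weight multiplicities. For odd unitary groups, $V_\mu$ is a representation of $\SO_{2n+1}$. Denote by $c_\mu(\la)$ the multiplicity of the conormal variety of $X(x,x+\la)$ in the characteristic cycle of $\IC_\mu$.

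\begin{thm}\label{cc_thm}
i\textup{)} If $G$ is not an odd unitary group, then $c_\mu(\la)=d_\mu(\la)$.\smallskip\\
ii\textup{)} Let $G=\SU_{2n+1}$, and let $x$ be absolutely special. If $\la$ has $r$ non-zero parts, then
\[
c_\mu(\la)\,=\,\sum_{\nu\in\bbZ^n}d_\mu(\nu)\prod_{i=1}^r\max(\nu_i-\la_i+1,\,0).
\]
iii\textup{)} Let $G=\SU_{2n+1}$, and let $x$ be exotic. Suppose that $\la$ has $r$ parts $\geq2$ and $j$ parts equal to $1$. Let $\Gamma\simeq(\bbZ/2)^{2(n-r)}$ be the subgroup of $\SO_{2(n-r)+1}$ which is diagonal in an orthonormal basis, and let $\delta_j$ be the character given by the product of the first $j$ entries. Then
\[
c_\mu(\la)\,=\sum_{k_1,\dots,k_r\geq0}(k_1+1)\cdots(k_r+1)\,\dim V_\mu(\la_1+2k_1,\dots,\la_r+2k_r;\delta_j),
\]
where the weight spaces are taken for the subgroup $\mathbb G_m^r\times\Gamma\subset\SO_{2n+1}$.
\end{thm}

In particular, at the exotic vertex the characteristic cycle of $\IC_\mu$ is irreducible if and only if $V_\mu$ is an exterior power of $\bbC^{2n+1}$. The exotic smooth Schubert variety is the first non-trivial member of this family. Its base point is invisible microlocally because $\bbC^{2n+1}$ has no $\Gamma$-invariants, although it has a non-trivial zero weight space.

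Our approach is as follows. The Euler obstruction at a torus fixed point is an equivariant multiplicity of the conormal variety, and so it can be computed near any invariant covector (\S\ref{Mult_Sec}). We take a general topologically nilpotent element $\ga$ of the Cartan subalgebra. At a special vertex, every covector near $\ga$ is conjugate into the Cartan subalgebra (\S\ref{Reg_Sec}). This allows us to show that the composite of two conormal varieties is reduced and irreducible near $\ga$, which gives the factorization (\S\ref{Fact_Sec}). For odd unitary groups the conjugation is not possible, and one only reaches the subgroup $\operatorname U_2^n\times\operatorname U_1$. Its contribution is computed by Theorem \ref{fact_thm} for $\SL_2$ (\S\ref{Abs_Sec}). The exotic vertex is the most difficult case. We compare it with the absolutely special one through linear spaces on the intersection of two quadrics (\S\ref{Exotic_Sec}).

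Let us mention some further earlier work. The expression of Euler obstructions as equivariant multiplicities goes back to Rossmann \cite{Ro91}; see \cite{MS} for computations in cominuscule flag varieties. Theorem \ref{sph_thm} rests, like \cite{EM99} and its extension \cite{FK}, on the fact that a general conormal vector is fixed by a maximal torus. Theorem \ref{fact_thm} is parallel to the factorization of Kazhdan-Lusztig elements in the lowest two-sided cell \cite{Xi90}, with orbit sums in place of Weyl characters. The fibers of the conormal varieties over $\ga$ lie in an affine Springer fiber. For split groups it is studied in \cite{GKM06}, and restricted alcoves appear in the description of its components in \cite{BA}. Intersections of two quadrics and the group $\Gamma$ occur in the Springer theory of $(\SL_{2n+1},\SO_{2n+1})$ in \cite{CVX20}.

We work over $\bbC$ throughout. We do not compute the finitely many restricted factors in general, and we do not know whether Corollary \ref{bound_cor} holds for the remaining pairs $(a,b)$.

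\section{Euler obstructions and equivariant multiplicities}\label{Mult_Sec}

\subsection{Notation}
Let $\fg$ be the Lie algebra of $G$, viewed as a topological $\bbC$-vector space. Let $S\subset LG$ be the torus of constant loops in the maximal split torus attached to $\scrA$. The centralizer of this split torus is a maximal torus $T$ with Lie algebra $\ft=\fg^S$. Each affine root $\psi$ defines a line $\fg_\psi\subset\fg$ on which $S$ acts non-trivially. The Lie algebra $\fg_a$ of $P_a$ is topologically spanned by $\ft\cap\fg_a$ and the $\fg_\psi$ with $\psi(a)\geq0$. Its orthogonal complement $\fg_a^+$ for the constant term of the Killing form is spanned by $\ft^+=\ft\cap\fg_a^+$ and the $\fg_\psi$ with $\psi(a)>0$. The spaces $\ft\cap \fg_a$ and $\ft^+$ do not depend on $a$. In particular,
\begin{equation}\label{length}
\ell(a,b):=\dim X(a,b)=\#\{\psi\mid \psi(a)\geq0>\psi(b)\}.
\end{equation}

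The cotangent space of $\Fl_b$ at $p=gb$ is $\fg_p^+=\Ad(g)\fg_b^+$. The set of $S$-fixed points in $\Fl_b$ is $Wb$. The big cell around $v\in Wb$ is an $S$-stable open neighborhood with no other fixed point. It carries a morphism $\sigma$ to $LG$ which is equivariant for conjugation by $S$ and satisfies $\sigma(p)v=p$ and $\sigma(v)=1$, cf.~\cite[Ch.~VII]{Ku02}, \cite[\S9.f]{PR08}.

The {\em conormal variety} $C(a,b)\subset X(a,b)\times\fg_a^+$ is the closure of
\[
C^\circ(a,b)=\{(p,\ga)\mid p\in X^\circ(a,b),\ \ga\in\fg_a^+\cap\fg_p^+\}.
\]
It is invariant under translation by $t^M\fg_a^+$ for $M\gg0$. All geometric statements about such sets refer to their quotients by sufficiently small subspaces of this kind.

\subsection{Multiplicities}
Let $\mathsf Q$ be the fraction field of the symmetric algebra of $X^*(S)$. For a finite-dimensional representation $\tau$ of $S$, let $e(\tau)\in\mathsf Q$ be the product of its non-zero weights. A {\em lattice} in $\fg$ is an $S$-stable $\bbC$-subspace lying between $t^M\fg_a$ and $t^{-M}\fg_a$ for some $M$. For lattices $\fr,\fr'$, put $e(\fr:\fr')=e(\fr/\fm)/e(\fr'/\fm)$, where $\fm\subset \fr\cap\fr'$ is any lattice.

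We use the localization theorem $A^S_*(B)\otimes\mathsf Q=A_*(B^S)\otimes\mathsf Q$ for equivariant Chow groups \cite{EG98}. If $B^S$ is finite, we write $[\xi]_v\in\mathsf Q$ for the coefficient of $v\in B^S$ in a class $\xi$.

Let $B$ be an $S$-variety with $B^S$ finite. A {\em family} over $B$ is a closed $S$-stable subset $Z\subset B\times\fl$, for some lattice $\fl$, with the following properties: it is invariant under translation by a lattice $\fm$, the variety $Z/\fm$ is equidimensional, and $Z^S\subset B^S\times\ft^+$. We take $\fm$ as small as needed. Localize the class $[Z/\fm]$, and push it forward to $B^S\times\ft^+/\fm^S$. The result has the form $\sum_v c_v\,[v\times \ft^+/\fm^S]$. For a lattice $\fr$, we define
\[
\ve_v(Z,\fr)\,=\,e(\fr/\fm)\,c_v,\qquad\text{so that}\qquad \ve_v(Z,\fr)=e(\fr:\fr')\,\ve_v(Z,\fr').
\]

\begin{lem}\label{rules}
i\textup{)} The element $\ve_v(Z,\fr)$ is independent of $\fm$, and depends only on an $S$-stable neighborhood of $v$ in $B$. It does not change under a twist $(p,\ga)\mapsto(p,\Ad(\sigma(p))\ga)$ by an equivariant morphism $\sigma\colon B\to LG$ with $\sigma(v)=1$. If $\tau$ is a representation with $\tau^S=0$, then $\ve_{(0,v)}(\tau\times Z,\fr)=\ve_v(Z,\fr)/e(\tau)$.\smallskip\\
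ii\textup{)} If an equivariant proper map $B'\to B$ induces a birational map of families $Z'\to Z$, then $\ve_v(Z,\fr)=\sum_{v'\mapsto v}\ve_{v'}(Z',\fr)$.\smallskip\\
iii\textup{)} Suppose that $Z/\fm$ lies in an equivariant subbundle $\mathcal E\subset B\times\fl/\fm$ with fiber $\fr/\fm$ at $v$, where $\fr^S=\ft^+$. Then $\ve_v(Z,\fr)=[s^![Z/\fm]]_v$ for every equivariant section $s$ of $\mathcal E$.
\end{lem}
\begin{proof}
Pullback along an equivariant affine bundle divides $c_v$ by $e(\tau)$, where $\tau$ is the vector space underlying the fiber at $(v,0)$. Shrinking $\fm$, twisting (followed by shrinking $\fm$), and taking the product with $\tau$ are all pullbacks of this kind. This gives i). Part ii) holds because localization commutes with proper pushforward. For iii), note that $s^!$ is inverse to flat pullback, so that $s^![\mathcal E_v^S]=e(\mathcal E_v)[v]$.
\end{proof}

We mostly apply iii) to a constant bundle with fiber $\fa=\fr/\fm$ and a constant section $\ga\in\fa^S$. Gysin maps are functorial. Hence we may first pull back the cycle $[Z/\fm]$ along any equivariant map $U\to\fa$, where $U$ is smooth and has a fixed point over $\ga$.

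\begin{prop}\label{Eu_prop}
For every fixed point $v\in X(a,b)$, one has
\[
\Eu_{X(a,b)}(v)\,=\,(-1)^{\ell(a,b)}\,\ve_v\big(C(a,b),\fg_v^+\big).
\]
\end{prop}
\begin{proof}
Write $X=X(a,b)$, $C=C(a,b)$ and $d=\dim X$. Let $q\colon\hat X\to X$ be the Nash blow-up, with tautological bundle $\hat T$. For small $\fm$, the spaces $\fg_p^+/\fm$ form a vector bundle $\mathcal E$ on $X$ which surjects onto $\Omega_X$. The kernel of $q^*\mathcal E\to\hat T^*$ maps properly and birationally onto $C/\fm$. Therefore
\[
0^![C/\fm]=(-1)^d\,q_*\big(c^S_d(\hat T)\cap[\hat X]\big).
\]
Let $c^S_*$ be the equivariant MacPherson transformation \cite{Oh06}. It commutes with proper pushforward, and it sends the Euler obstruction of a variety to its equivariant Chern-Mather class. So $q_*(c^S_d(\hat T)\cap[\hat X])$ is the zero-dimensional component $c_0^S(\Eu_X)$. By Lemma \ref{rules} iii), it remains to see that $[c_0^S(f)]_v=f(v)$ for every $S$-invariant constructible function $f$. By equivariant resolution of singularities, we may assume that $f=\pi_*1$ for an equivariant map $\pi\colon Y\to X$ with $Y$ smooth and projective. The top Chern class of $Y$ localizes to that of $Y^S$. Hence both sides equal $\chi(\pi^{-1}(v)^S)=\chi(\pi^{-1}(v))$.
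\end{proof}

The proof also shows that
\begin{equation}\label{dimC}
\dim C(a,b)/\fm\,=\,\dim\fg_b^+/\fm .
\end{equation}

\begin{lem}\label{slice}
Let an algebraic group $P$ act on a variety $B$ and linearly on a vector space $\fa$. Let $\fs\subset\fa$ be a smooth subvariety such that the action map $P\times\fs\to\fa$ is smooth. Let $Z\subset B\times\fa$ be the reduced closure of a $P$-stable equidimensional subvariety $Z^\circ$. Then $Z\times_\fa\fs$ is reduced, it is the closure of $Z^\circ\times_\fa\fs$, and it represents the pullback of the cycle $[Z]$ to $B\times\fs$.
\end{lem}
\begin{proof}
The base change of $Z\to \fa$ along the smooth action map is isomorphic to $P\times(Z\times_\fa\fs)$, and likewise for $Z^\circ$.
\end{proof}

\section{Regular covectors at a special vertex}\label{Reg_Sec}
In this section and the next, $G$ is not an odd unitary group. Fix a special vertex $x$ and an integer $M\gg0$. Put $\fa=\fg_x^+/t^M\fg_x^+$ and $\fc=\fa^S=\ft^+/t^M\ft^+$. The group $P_x$ acts on $\fa$ through its quotient $P$ by the $M$-th congruence subgroup. Let $\mathcal N\subset P$ be the image of the normalizer of $T$ in $P_x$. It is an extension of $W_0$ by a connected group.

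Each relative root space $\fg_\al$ is a line over a finite extension $F_\al$ of $F$. An element $\ga\in\ft^+$ acts on it by a scalar $\al(\ga)$ in the maximal ideal of $F_\al$. We call $\ga$ {\em regular} if every $\al(\ga)$ is a uniformizer. This defines an open subset $\fc^\reg\subset\fc$, which is not empty. Indeed, write $\fg$ as the fixed points in $\mathfrak h(\!(u)\!)$ of a pinned automorphism combined with a rotation of $u$. If an absolute root is fixed by the automorphism, then $F_\al=F$, and the root is non-zero on the coefficients of $t$ in $\ft^+$. Otherwise $F_\al=\bbC(\!(u)\!)$, and the root is non-zero on the coefficients of $u$.

\begin{lem}\label{conj_lem}
The map $P\times\fc^\reg\to\fa$ is smooth, and its non-empty fibers are $\mathcal N$-orbits.
\end{lem}
\begin{proof}
Since $x$ is special and the relative root system is reduced, $\fg_\al\cap\fg_x^+$ is obtained from $\fg_\al\cap\fg_x$ by multiplication with a uniformizer of $F_\al$. Hence, for regular $\ga$ and all $m\geq0$,
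\[
[t^m\fg_x,\ga]+t^m\ft^+=t^m\fg_x^+.
\]
The case $m=0$ gives smoothness. Suppose that $\Ad(g)\ga\equiv\ga'$ modulo $t^M\fg_x^+$, with $g\in P_x$ and $\ga,\ga'\in\ft^+$ regular. Successive approximation, using the cases $m\geq M$, gives an element $g'$ of the congruence subgroup with $\Ad(g'g)\ga\in\ft$. As $\ga$ is regular semisimple, $g'g$ normalizes $T$.
\end{proof}

Let $b\in\scrA$. By Lemmas \ref{slice} and \ref{conj_lem} and generic flatness, there is a $W_0$-stable dense open subset $\fc^\circ\subset\fc^\reg$ such that the open subset $\fa^\circ=P\cdot\fc^\circ$ of $\fa$ has the following property:
\begin{equation}\label{flat}
\begin{gathered}
\text{over $\fa^\circ$, the map $C(x,b)\to\fa$ is flat with reduced fibers,}\\
\text{and $C^\circ(x,b)$ is dense in each fiber.}
\end{gathered}
\end{equation}
Put $Y(b)=C^\circ(x,b)\times_\fa\fc^\circ$.

\begin{lem}\label{comp_lem}
The variety $Y(b)$ is smooth, and $W_0$ permutes its components transitively. If $b-x$ is restricted, then the generic fiber of $Y(b)\to\fc^\circ$ is geometrically irreducible.
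\end{lem}
\begin{proof}
The map $P\times Y(b)\to C^\circ(x,b)$ is smooth, and its target is smooth and irreducible. So $Y(b)$ is smooth, and every component of the source dominates the target. The fibers are $\mathcal N$-orbits, which gives the transitivity.

Let $b-x$ be restricted. We may assume that it is dominant. For a simple root $\al$, let $H_\al\subset P_x$ be the connected subgroup of rank one attached to the two affine roots in the directions $\pm\al$ which vanish at $x$. An affine root in one of these directions which is positive at $x$ is also positive at $b$, since $0\leq\al(b-x)<1$. Thus, for $g\in H_\al$,
\[
\Ad(g^{-1})\ft^+\ \subset\ \fg_x^+\cap(\ft+\fg_\al+\fg_{-\al})\ \subset\ \fg_b^+ .
\]
This means that $(H_\al\cdot b)\times\fc^\circ\subset Y(b)$. Hence the component containing $\{b\}\times\fc^\circ$ is stable under all simple reflections, and $Y(b)$ is irreducible. Its generic fiber is then smooth and connected, and it has the rational point $b$. So it is geometrically irreducible.
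\end{proof}

\subsection{Proof of Theorem \ref{sph_thm}}
As $y-x$ is a coweight of $\Sigma$, the contributions of opposite roots to $\dim\fg_y^+/\fm-\dim\fg_x^+/\fm$ cancel. By \eqref{dimC} and \eqref{flat}, the fiber of $C(x,y)$ over $\ga\in\fc^\circ$ is finite and contained in $X^\circ(x,y)$. Hence $[\ga^![C(x,y)]]_v=0$ for every fixed point $v$ in the boundary. Every $P_x$-orbit contains a fixed point, so the theorem follows from Lemma \ref{rules} iii) and Proposition \ref{Eu_prop}.\qed

\section{The factorization}\label{Fact_Sec}

\begin{prop}\label{two_step}
Let $x$ be a special vertex between $a$ and $b$. If $x-a$ or $b-x$ is restricted, then $E_{a,b}=E_{a,x}*E_{x,b}$.
\end{prop}
\begin{proof}
For $p=gx$, write $X_p$ and $C_p\subset X_p\times\fg_p^+$ for the translates under $g$ of $X(x,b)$ and $C(x,b)$. Consider the convolution variety and the composite of the conormal varieties:
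\begin{align*}
\tilde X&=\{(p,q)\mid p\in X(a,x),\ q\in X_p\},\\
D&=\{(p,q,\ga)\mid (p,\ga)\in C(a,x),\ (q,\ga)\in C_p\}.
\end{align*}
Let $D^\circ\subset D$ be the part where $p$ and $q$ lie in the open orbits of $X(a,x)$ and $X_p$.\smallskip

\noindent\textit{The main component.} For every affine root $\psi$, the number $\psi(x)$ lies between $\psi(a)$ and $\psi(b)$. It follows that
\[
P_a\cap P_b\subset P_x,\qquad \fg_a^+\cap\fg_b^+\subset\fg_x^+,\qquad \ell(a,b)=\ell(a,x)+\ell(x,b).
\]
So the $P_a$-orbit of $(x,b)$ is open and dense in $\tilde X$, and the part of $D$ above it maps isomorphically onto $C^\circ(a,b)$. Let $\tilde C\subset D$ be the closure of this part. By Lemma \ref{rules} ii),
\begin{equation}\label{push}
\ve_c\big(C(a,b),\fg_c^+\big)\,=\sum_{(v,c)\in \tilde X^S}\ve_{(v,c)}(\tilde C,\fg_c^+).
\end{equation}

\noindent\textit{Irreducibility.} Choose $\fc^\circ$ such that \eqref{flat} holds for both $a$ and $b$. Let $D_\reg\subset D$ be the open subset where $\Ad(g^{-1})\ga\in\fa^\circ$ for $p=gx$. By \eqref{flat}, the map $D_\reg\to C(a,x)$ is flat with reduced fibers, and $D^\circ\cap D_\reg$ is dense in $D_\reg$. In particular, $D_\reg$ is reduced when viewed as a fiber product. We claim that it is irreducible.

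Let $H=P_a\cap P_x$, and let $R$ be the set of $(q,\ga)\in C^\circ(x,b)$ such that $\ga$ lies in $\fg_a^+$ and maps to $\fa^\circ$. Then
\[
D^\circ\cap D_\reg=P_a\times^HR\qquad\text{and}\qquad C^\circ(x,a)\times_{\fa}\fa^\circ\times_\fa C^\circ(x,b)=P_x\times^HR.
\]
Each of these is irreducible if and only if $H$ permutes the components of $R$ transitively. The second variety is the $P_x$-saturation of $Y(a)\times_{\fc^\circ}Y(b)$. Both factors are flat over $\fc^\circ$. By Lemma \ref{comp_lem}, one has a geometrically irreducible generic fiber, and $W_0$ permutes the components of the other transitively. Hence $W_0$ permutes the components of the product transitively. As $P_x$ is connected, the claim follows.

The set $D_\reg$ meets the part of $D$ above the open orbit in $\tilde X$, because it contains $(x,b,\ga)$ for $\ga\in\fc^\circ$. Therefore $D_\reg$ is an open subvariety of $\tilde C$.\smallskip

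\noindent\textit{Multiplicities.} Let $(v,c)\in\tilde X^S$. Translate $\fa$, $\fa^\circ$, $\fc^\circ$ from $x$ to $v$ by an element of the normalizer of $T$. Let $U\subset X(a,x)$ be the intersection with the big cell around $v$. The section $\sigma$ identifies $\tilde X|_U$ with $U\times X_v$. Twisting by $\sigma^{-1}$ takes $C(a,x)|_U$ to a subvariety $C'\subset U\times\fa$, and it takes $D|_U$ to $C'\times_\fa C_v$. Over $\fa^\circ$, this fiber product is the twist of $\tilde C$, and it is flat over $C'$. Gysin maps commute with flat pullback. So for $\ga\in\fc^\circ$,
\[
\ga^![\tilde C|_U]=\ga^![C']\times\ga^![C_v].
\]
By Lemma \ref{rules} i) and iii), we get $\ve_{(v,c)}(\tilde C,\fg_v^+)=\ve_v(C(a,x),\fg_v^+)\,\ve_c(C_v,\fg_v^+)$. Multiplication by $e(\fg_c^+:\fg_v^+)$ gives
\[
\ve_{(v,c)}(\tilde C,\fg_c^+)\,=\,\ve_v\big(C(a,x),\fg_v^+\big)\,\ve_c(C_v,\fg_c^+).
\]
Insert this into \eqref{push} and apply Proposition \ref{Eu_prop}. The signs cancel because the dimensions add up.
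\end{proof}

\subsection{Proof of Theorem \ref{fact_thm}}
Let $x_0$ be a special vertex between $a$ and $b$. No root has opposite signs on $x_0-a$ and $b-x_0$, so both vectors are dominant for some choice of positive roots. A dominant vector is the sum of a dominant coweight and a dominant restricted vector. The special vertices are the translates of $x_0$ by coweights. This gives $x$ and $y$. Now apply Proposition \ref{two_step} to $(a,x,b)$ and then to $(x,y,b)$, and use Theorem \ref{sph_thm}. Formula \eqref{Steinberg} is the case $a=x$, since translation by any coweight is induced by an element of the adjoint torus, cf.~\cite[\S5]{HR20}.\qed

\subsection{Proof of Corollary \ref{bound_cor}}
By Theorem \ref{fact_thm},
\[
\Eu_{X(a,b)}(c)\,=\sum_{(x',y')\in W\cdot(x,y)}E_{a,x}(a,x')\,E_{y,b}(y',c).
\]
For each $x'$ there are at most $|W_0|$ choices of $y'$, and the outer factors belong to a finite list. This gives $c(G)$.

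Suppose that the term for $(x',y')$ is non-zero. Then $\ell(a,x')\leq\ell(a,x)$ and $\ell(y',c)\leq\ell(y,b)$. The difference $\ell(p,q)-\ell(q,p)$ depends only on the orbits $Wp$ and $Wq$, so also $\ell(x',a)\leq\ell(x,a)$ and $\ell(c,y')\leq\ell(b,y)$. By \eqref{length}, we have $\ell(x,y)=\ell(x',y')\leq\ell(x',a)+\ell(a,c)+\ell(c,y')$. Hence
\[
\ell(a,b)-\ell(a,c)\,\leq\,\ell(a,x)+\ell(x,a)+\ell(y,b)+\ell(b,y).
\]
Each term on the right is at most $\sum_{\al>0}\lceil\al(v)\rceil$ for a dominant restricted vector $v$, and so it is at most $h$.\qed

\begin{ex}\label{SL2}
Let $G=\SL_2$, and identify $\scrA$ with $\bbR$ so that the vertices are the points of $\frac12+\bbZ$. For $l\geq1$, the Iwahori Schubert variety $X(0,l)$ has dimension $l$. Take $x=\frac12$ and $y=l-\frac12$. Then $X(0,x)$ is a point and $X(y,l)=\mathbb P^1$, so that
\[
\sum_{\nu\in\bbZ}\Eu_{X(0,l)}(\nu)\,z^\nu\,=\,(z+1)\,m_{l-1}(z).
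\]
\end{ex}

\section{Odd unitary groups: the absolutely special vertex}\label{Abs_Sec}

\subsection{Lattices}
Let $F'=\bbC(\!(u)\!)$ with $u^2=t$, and let $\mathcal O=\bbC[\![u]\!]$. Let $V$ be the Hermitian space over $F'$ with basis $e_{-n},\dots,e_n$ and form $(e_i,e_j)=\delta_{i,-j}$, and let $G=\SU(V)$. We use the description of its flag varieties by $\mathcal O$-lattices, cf.~\cite[\S4]{PR08}. Identify $\scrA$ with $\bbR^n$, with coordinates $\epsilon_i$, so that the affine roots are
\[
\pm\epsilon_i\pm\epsilon_j+\bbZ,\qquad \pm\epsilon_i+\bbZ,\qquad \pm2\epsilon_i+1+2\bbZ.
\]
The points $\nu\in\bbZ^n$ are absolutely special, and the points $\kappa\in(\frac12+\bbZ)^n$ are exotic. They correspond to the lattices
\[
N_\nu=\mathcal Oe_0\oplus\bigoplus_{i\neq0}u^{-\nu_i}\mathcal Oe_i,\qquad
\Lambda_\kappa=\mathcal Oe_0\oplus\bigoplus_{i\neq0}u^{\frac12-\kappa_i}\mathcal Oe_i,
\]
where $\nu_{-i}=-\nu_i$ and $\kappa_{-i}=-\kappa_i$. The conjugates of $N_0$ are the selfdual lattices $N$. The conjugates of $\Lambda_\kappa$ are the lattices $\Lambda$ with $u\Lambda^\vee\subset\Lambda\subset\Lambda^\vee$ and $\dim\Lambda/u\Lambda^\vee=1$, which we call exotic.

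From now on $\fg$ is the Lie algebra of $\operatorname U(V)$. This multiplies all conormal varieties by a lattice in the center, on which $S$ acts trivially, and it does not change any multiplicity. We write covectors as $\ga=uA$ with $A$ selfadjoint. Then
\begin{equation}\label{covectors}
\ga\in\fg_N^+\iff AN\subset N,\qquad\quad \ga\in\fg_\Lambda^+\iff A\Lambda\subset\Lambda^\vee\ \text{and}\ uA\Lambda^\vee\subset\Lambda.
\end{equation}
Under translation of $x$ by $\nu\in\bbZ^n$, the weight spaces of $\fg_x^+$ for $\epsilon_i\pm\epsilon_j$, $\epsilon_i$, $2\epsilon_i$ grow by $\nu_i\pm\nu_j$, $\nu_i$, $\nu_i$ dimensions, and the opposite weight spaces shrink by the same amounts. The sum of these numbers is even. Hence $e(\fg_{x+\nu}^+:\fg_x^+)=1$, and $\ell(x,x+\nu)$ is even. For both kinds of special vertices, Proposition \ref{Eu_prop} becomes
\begin{equation}\label{Eu_unitary}
\Eu_{X(x,x+\mu)}(x+\nu)\,=\,\ve_{x+\nu}\big(C(x,x+\mu),\fg_x^+\big).
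\end{equation}

\subsection{Hyperbolic planes}\label{planes}
Let $V_i=F'e_i\oplus F'e_{-i}$ for $1\leq i\leq n$, and $V_0=F'e_0$. For $i\geq1$ we have $\SU(V_i)\simeq\SL_2$, with the coordinates of Example \ref{SL2}. The selfdual lattices $N\subset V_i$ are the midpoints of the edges of the tree. The two endpoints of the edge correspond to the two isotropic lines in the quadratic space $N/uN$.

For this group, put $C_l^\pm=C(0,\pm l)$ and $C_l=C_l^+\cup C_l^-$ if $l\geq1$, and put $C_0=C(0,0)$. The multiplicity of $C_0$ at $0$ is $1$. In rank one we have $e(\fg_\nu^+:\fg_0^+)=(-1)^\nu$. So Example \ref{SL2} and Proposition \ref{Eu_prop} give
\begin{equation}\label{rank_one}
\sum_{\nu\in\bbZ}\ve_\nu(C_l^\pm,\fg_0^+)\,z^\nu\,=\,(z^{\pm1}-1)\,m_{l-1}(z).
\end{equation}

Let $l\geq 1$, and let $(N',A)$ be a general point of $C_l^\pm$. Then $A$ preserves $(N_0\cap N')+uN_0$. In other words, it preserves the isotropic line in $N_0/uN_0$ given by the endpoint facing $N'$, and so it has a double eigenvalue modulo $u$. It does not preserve the other isotropic line. Indeed, for $N'=N_l$ the operator with $Ae_{-i}=e_i$ and $Ae_i=0$ preserves both lattices and moves that line. The same statements hold with $N_0$ and $N'$ interchanged.

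\subsection{Proof of Theorem \ref{unitary_thm} i)}\label{abs_proof}
Let $\fa=\fg_0^+/t^M\fg_0^+$, and let $P$ be the corresponding quotient of $P_0$. Let $\fs\subset\fa$ consist of the block diagonal operators $A=A_0\oplus\dots\oplus A_n$ on $V=V_0\oplus\dots\oplus V_n$ such that different blocks have no common eigenvalue modulo $u$. It contains an $S$-fixed point $\ga_0$, and the blocks of $\ga_0$ reduce to distinct scalars. For $A\in\fs$, the commutator with $A$ is invertible on the off-diagonal blocks of $\operatorname{End}_{\mathcal O}(N_0)$, and it exchanges skew-adjoint and selfadjoint operators. Hence $P\times\fs\to\fa$ is smooth.

By Hensel's lemma, the projections onto the $V_i$ lie in $\mathcal O[A]$. So an $A$-stable selfdual lattice $N'$ is a sum of selfdual lattices in the $V_i$. It lies in $X^\circ(0,\mu)$ if and only if its elementary divisors relative to $N_0$ are $(\mu,0,-\mu)$. Lemma \ref{slice} therefore shows that the pullback of $C(0,\mu)$ to $\fs$ is the reduced union
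\begin{equation}\label{blocks}
\bigcup_l\ \big(\{A_0\}\times C_{l_1}\times\dots\times C_{l_n}\big)\big|_\fs .
\end{equation}
Here $l$ runs through the distinct rearrangements of $\mu$, and $\{A_0\}$ is the vector space of all blocks on $V_0$, on which $S$ acts trivially. Apply $\ga_0^!$. By \eqref{Eu_unitary} and \eqref{rank_one}, a factor with $l_i\geq1$ contributes $(z_i-2+z_i^{-1})m_{l_i-1}(z_i)$, and every other factor contributes $1$.\qed

\section{Odd unitary groups: the exotic vertex}\label{Exotic_Sec}
An operator $A$ with $uA\in\fg_\Lambda^+$ need not preserve $\Lambda$, so the preceding argument does not apply. Instead, we use $A$ to attach a selfdual lattice to $\Lambda$.

\subsection{Cyclic planes}
Let $\bar N$ be a non-degenerate quadratic space of dimension $2n+1$ over $\bbC$. Let $A$ be a selfadjoint operator on $\bar N$ with characteristic polynomial $\phi(s)$. We call an $n$-dimensional isotropic subspace $L$ a {\em cyclic plane} if $AL\subset L^\perp$ and $L$ contains no eigenvector of $A$. The following is a form of the classical description of the maximal linear spaces on an intersection of two quadrics, cf.~\cite{Re72}. We write $\Res$ for the sum of the residues at all finite points.

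\begin{lem}\label{cyclic}
The rule $L=\langle c,Ac,\dots,A^{n-1}c\rangle$ gives a bijection between cyclic planes and lines spanned by a vector $c$ such that, for some constant $k\neq0$,
\begin{equation}\label{moments}
(c,f(A)c)=k\,\Res(f/\phi)\qquad\text{for all } f\in\bbC[s].
\end{equation}
Such a vector generates $\bar N$ as a $\bbC[A]$-module.
\end{lem}
\begin{proof}
Condition \eqref{moments} says that $(c,A^ic)$ vanishes for $i<2n$ but not for $i=2n$. Then the Gram matrix of $c,\dots,A^{2n}c$ is invertible, so $c$ is a generator. The span of $c,\dots,A^{n-1}c$ is isotropic and orthogonal to its image under $A$. It contains no eigenvector because $c,\dots,A^nc$ are independent.

Conversely, let $L$ be cyclic. As $L^\perp/L$ is a line, the requirements $Ac\in L,\dots,A^{n-1}c\in L$ are $n-1$ successive linear conditions on $c\in L$. Let $c$ be a non-zero solution. Since $L$ contains no non-zero $A$-stable subspace, the vectors $c,\dots,A^{n-1}c$ form a basis of $L$, and $A^nc\in L^\perp\setminus L$. This shows that the solutions form a line. It also gives \eqref{moments}, because $L^\perp/L$ is non-degenerate.
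\end{proof}

Suppose that $(\bar N',A,L')$ is a second such triple with the same polynomial $\phi$. Choose $c$ and $c'$ with the same constant $k$. Then $f(A)c\mapsto f(A)c'$ is an isometry $\theta\colon\bar N\to\bar N'$ which commutes with $A$. It is well defined up to sign.

\subsection{A correspondence between the two vertices}\label{corr}
Let $N$ be selfdual, and put $\bar N=N/uN$. The exotic lattices $\Lambda\subset N$ correspond to the $n$-dimensional isotropic subspaces $L=u\Lambda^\vee/uN$ of $\bar N$, and $L^\perp=\Lambda/uN$. Let $AN\subset N$. By \eqref{covectors}, we have $uA\in\fg_\Lambda^+$ if and only if $AL\subset L^\perp$. If $L$ is cyclic, then
\begin{equation}\label{span}
N=\mathcal O[A]\cdot u\Lambda^\vee .
\end{equation}

Let $\mu=(\mu_1,\dots,\mu_r,1^j,0^{n-r-j})$ with $\mu_1,\dots,\mu_r\geq2$, and put $\pi=(\mu_1-1,\dots,\mu_r-1,0^{n-r})$. Consider triples $(N,N',A)$, where $N,N'$ are $A$-stable selfdual lattices in relative position $\pi$. For a general triple, \eqref{blocks} and \S\ref{planes} show that $A$ has $r$ double and $2(n-r)+1$ simple eigenvalues modulo $u$. By Hensel's lemma, a simple eigenvalue splits off a Hermitian line from $V$, compatibly with $N$ and $N'$. A Hermitian line contains only one selfdual lattice. Hence the sums of the eigenlines for the simple eigenvalues in $\bar N$ and in $\bar N'$ are canonically identified. Given cyclic planes $L\subset\bar N$ and $L'\subset\bar N'$, the isometry $\theta$ induces an involution of this space. We call the smaller of the dimensions of its two eigenspaces the {\em type} of $(L,L')$.

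Let $\mathcal Z_\mu$ be the set of tuples $(\Lambda,N,N',\Lambda',A)$ such that $(N,N',A)$ is general in relative position $\pi$, and $\Lambda\subset N$, $\Lambda'\subset N'$ are given by a pair of cyclic planes of type $j$. We will see in \S\ref{local} that a general triple has a finite non-zero number of such pairs. So we can take ``general'' to mean a $G(F)$-stable dense open condition over which $\mathcal Z_\mu$ is finite \'etale.

Fix an exotic point $\kappa$. Let $Z_\mu$ be the closure of the part of $\mathcal Z_\mu$ with $\Lambda=\Lambda_\kappa$. It is a family over the projective variety of triples $(N,N',\Lambda')$ with $\Lambda_\kappa\subset N$, $\Lambda'\subset N'$, and $N,N'$ in relative position $\leq\pi$. At a fixed point $v$ of this variety, $N=N_\rho$ with $\rho\in\kappa+\{\pm\frac12\}^n$. Let $Z_\mu^\rho$ be the closure of the part of $\mathcal Z_\mu$ where $N=N_\rho$ is fixed and $\Lambda$ varies.

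\begin{lem}\label{frame}
One has $\dim Z_\mu/\fm=\dim\fg_\kappa^+/\fm$ and $\ve_v(Z_\mu,\fg_\kappa^+)=4^{-n}\,\ve_v(Z_\mu^\rho,\fg_\rho^+)$.
\end{lem}
\begin{proof}
The lattices $N\supset\Lambda_\kappa$ form a Lagrangian Grassmannian, which is homogeneous under $P_\kappa$. The lattices $\Lambda\subset N_\rho$ form an orthogonal Grassmannian, which is homogeneous under $P_\rho$. Their big cells around $N_\rho$ and $\Lambda_\kappa$ are the representations
\[
\tau_1=\fg_\kappa/(\fg_\kappa\cap\fg_\rho),\qquad\tau_2=\fg_\rho/(\fg_\kappa\cap\fg_\rho).
\]
After changing signs of coordinates, the weights of $\tau_1$ are $\epsilon_i+\epsilon_j$ and $2\epsilon_i$, and those of $\tau_2$ are $-\epsilon_i-\epsilon_j$ and $-\epsilon_i$. So they have the same dimension, and $\omega:=e(\tau_2)/e(\tau_1)=\pm2^{-n}$. By duality, $\dim\fg_\kappa^+/\fm=\dim\fg_\rho^+/\fm$ and $e(\fg_\kappa^+:\fg_\rho^+)=e(\tau_2^*)/e(\tau_1^*)=\omega$.

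Let $Z'$ be the closure of the part of $\mathcal Z_\mu$ where both $\Lambda_\kappa$ and $N_\rho$ are fixed. Over the big cells, $Z_\mu$ is a twist of $\tau_1\times Z'$, and $Z_\mu^\rho$ is a twist of $\tau_2\times Z'$. Since $Z_\mu^\rho$ is generically finite over $C(\rho,\rho+\pi)$, the dimension formula follows from \eqref{dimC}. Lemma \ref{rules} i) gives $\ve_v(Z_\mu,\fg_\kappa^+)=\omega\,\ve_v(Z_\mu^\rho,\fg_\kappa^+)=\omega^2\,\ve_v(Z_\mu^\rho,\fg_\rho^+)$.
\end{proof}

Denote by $\mathsf G_\mu$ the right hand side in Theorem \ref{unitary_thm} ii).

\begin{prop}\label{G_prop}
Write $\Lambda'=\Lambda_{\kappa'(v)}$ at the fixed point $v$. Then $\sum_v\ve_v(Z_\mu,\fg_\kappa^+)\,z^{\kappa'(v)-\kappa}=\mathsf G_\mu$.
\end{prop}

\subsection{Proof of Proposition \ref{G_prop}}\label{local}
Fix $\rho$, and translate the slice $\fs$ and the point $\ga_0$ of \S\ref{abs_proof} from $0$ to $\rho$. By Lemma \ref{slice}, we may compute the multiplicities of $Z_\mu^\rho$ over $\fs$. There $(N',A)$ lies in the union \eqref{blocks} for the partition $\pi$. In particular $\bar N=\bigoplus\bar N_i$ and $\bar N'=\bigoplus\bar N_i'$.\smallskip

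\noindent\textit{Cyclic planes decompose into blocks.} Write $\phi=(s-s_0)\phi_1\cdots\phi_n$, where $\phi_i$ is the characteristic polynomial of $A$ on $\bar N_i$. The element $\phi'(s_0)\phi_i/\phi$ is a unit in $\bbC[s]/\phi_i$. Choosing a square root $\eta_i$ of it for each $i$ defines an \'etale map $U\to\fs$. We let $S$ act trivially on the $\eta_i$, and we work on $U$ near a point over $\ga_0$.

A vector $c$ as in \eqref{moments} has a non-zero component along $e_0$. Scale it so that
\[
c=e_0+\sum_{i=1}^n\eta_i(A)\,d_i,\qquad d_i\in\bar N_i .
\]
Then $k=\phi'(s_0)$. By partial fractions, \eqref{moments} is equivalent to $(d_i,f(A)d_i)=\Res(f/\phi_i)$ for all $i$ and $f$, that is, to
\begin{equation}\label{d_eq}
(d_i,d_i)=0,\qquad(d_i,Ad_i)=1\qquad(1\leq i\leq n).
\end{equation}
Likewise, cyclic planes in $\bar N'$ correspond to solutions $d_i'\in\bar N_i'$ of \eqref{d_eq}. The isometry $\theta$ fixes $e_0$ and sends $d_i$ to $d_i'$.\smallskip

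\noindent\textit{The closure.} Choose an isotropic line $L_i\subset\bar N_i$ which is generically not $A$-stable. Let $g_i$ be a local generator of $L_i$, and let $g_i^*$ be the dual isotropic vector. The solutions of \eqref{d_eq} in $L_i$ are $d_i=g_i/\xi_i$, where
\begin{equation}\label{cover}
\xi_i^2=(g_i,Ag_i).
\end{equation}
This equation defines an equivariant flat double cover. We claim that the plane $L$ extends to a morphism on the product of these covers, with value $\bigoplus L_i$ where all $\xi_i$ vanish.

Let $s_i$ be half the trace of $A$ on $\bar N_i$. For $f\in \bbC[s]$, write $f\eta_i\equiv f_i^++f_i^-\cdot(s-s_i)$ modulo $\phi_i$. Since $(A-s_i)g_i=\xi_i^2g_i^*$, we have
\[
f(A)c\,=\,f(s_0)e_0+\sum_i\big(f_i^+\,g_i/\xi_i+f_i^-\,\xi_i\,g_i^*\big).
\]
Over $\ga_0$ we have $f_i^+=f(s_i)\eta_i(s_i)$ with distinct $s_i$. So after shrinking $U$, for each $m$ there is a unique $f$ of degree $<n$ with $f_i^+=\delta_{im}$. For this $f$,
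\[
\xi_mf(A)c\,=\,g_m+\xi_mf(s_0)e_0+\sum_i\xi_m\xi_if_i^-g_i^* .
\]
These $n$ vectors are regular and everywhere independent, and they span $L$ where all $\xi_i\neq0$. This proves the claim. The same applies to $L'$, with lines $L_i'\subset\bar N_i'$ and coordinates $\xi_i'$. The two isotropic lines in $\bar N_i'$ are globally distinguished by the types of the corresponding vertices of the tree.

Call a {\em piece} a triple consisting of a component of $C_{l_i}$, a choice of $L_i$ and $L_i'$, and a union of components of the resulting cover of degree $4$, as specified below. We have shown that, over $U$, the cycle $[Z_\mu^\rho]$ is a sum of proper birational images of products of pieces, one for each $i$. The sum is over the rearrangements $l$ of $\pi$ and over those products which have type $j$.

Above $\ga_0$ and a fixed lattice $N'$, all $\xi_i$ and $\xi_i'$ vanish. So a product of pieces has a single point there. At this point $\kappa_i$ and $\kappa_i'$ are the vertices given by $L_i$ and $L_i'$. By proper pushforward to \eqref{blocks}, its multiplicity is the product of the degrees of the pieces and the multiplicities \eqref{rank_one}. We distribute the factor $4^{-n}$ of Lemma \ref{frame} among the blocks. Since $\kappa$ is fixed, summing over $\rho$ amounts to allowing both positions of each $L_i$.\smallskip

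\noindent\textit{Blocks with $l=l_i\geq1$.} Measure positions in the tree from $\rho_i$, and consider $C_l^+$. By \S\ref{planes}, the line $L_i$ is given by the vertex $-\frac12$, and $L_i'$ by the endpoint of $N_i'$ which is congruent to $l+\frac12$ modulo $2$. We take the whole cover as a piece, so its degree cancels the factor $\frac14$. By \eqref{rank_one}, the contributions are
\[
\begin{array}{c|cccc}
\text{position of } N_i' & l & l-1 & 2-l & 1-l\\ \hline
\text{multiplicity} & 1&-1&1&-1\\
\kappa_i'-\kappa_i & l+1 & l-1 & 3-l & 1-l
\end{array}
\]
where the last two columns are omitted if $l=1$. They add up to $(z_i^2-1)m_{l-1}(z_i)$. Together with $C_l^-$ we obtain $(z_i^2-2+z_i^{-2})m_{l-1}(z_i)$.\smallskip

\noindent\textit{Blocks with $l_i=0$.} Here $N_i'=N_i$, and both isotropic lines can be chosen. If $L_i'=L_i$, we split the cover into the two pieces $\xi_i'=\pm\xi_i$ of degree $2$. On them, $\theta=\pm1$ on $\bar N_i$ and $\kappa_i'=\kappa_i$. As there are two choices of $L_i$, each sign contributes $2\cdot\frac24=1$. If $L_i'\neq L_i$, we take the whole cover. Then $\theta$ exchanges the isotropic lines, so it is a reflection on $\bar N_i$, and the two choices contribute $z_i+z_i^{-1}$. Let a variable $q$ record the dimension of the $(-1)$-eigenspace of $\theta$. Then the block contributes
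\[
1+q(z_i+z_i^{-1})+q^2=(1+qz_i)(1+qz_i^{-1}).
\]

There are $n-r$ blocks of the second kind. The type is $j$ if and only if the total power of $q$ is $j$ or $2(n-r)+1-j$. The product of their contributions is palindromic in $q$ of degree $2(n-r)$. So we get the sum of its coefficients of $q^j$ and $q^{j-1}$, which is $\chi_j(z_i:l_i=0)$. Finally, adding $1$ to the non-zero entries turns rearrangements of $\pi$ into rearrangements of $\mu^\flat$. The total is $\mathsf G_\mu$.\qed

\subsection{End of the proof of Theorem \ref{unitary_thm}}
Forgetting $N$ and $N'$ maps $Z_\mu$ into a finite union of conormal varieties $C(\kappa,\kappa+\la)$. By \eqref{span}, the triple $(\Lambda,\Lambda',A)$ determines $N$ and $N'$. So this map is injective on the part coming from $\mathcal Z_\mu$, and the images of these parts for different $\mu$ are disjoint. By Lemma \ref{frame} and \eqref{dimC}, the components of $Z_\mu$ have the same dimension as the conormal varieties. Hence $Z_\mu$ maps birationally onto $\bigcup_{\la\in I(\mu)}C(\kappa,\kappa+\la)$ for a finite set $I(\mu)$ of partitions, and the sets $I(\mu)$ are pairwise disjoint. Lemma \ref{rules} ii), Proposition \ref{G_prop} and \eqref{Eu_unitary} give
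\[
\sum_{\la\in I(\mu)}\mathsf E_\la\,=\,\mathsf G_\mu .
\]
The polynomial $\mathsf E_\la$ contains $z^\la$ with coefficient $1$, and its other dominant exponents are smaller in the dominance order. By inspection, the same holds for $\mathsf G_\mu$ and $z^\mu$. Therefore $\mu\in I(\mu)$. This holds for every partition $\mu$, so disjointness forces $I(\mu)=\{\mu\}$.\qed

\section{Characteristic cycles}\label{CC_Sec}

\subsection{Proof of Theorem \ref{cc_thm}}
The stalk of $\IC_\mu$ at $x+\nu$ has total dimension $d_\mu(\nu)$ and is concentrated in degrees of the parity of $\dim X(x,x+\mu)$, cf.~\cite[Lem.~1.1, Thm.~5.1]{Zhu15}. The dimensions of all strata have this parity as well. The local index formula for characteristic cycles therefore reads
\begin{equation}\label{index}
d_\mu(\nu)\,=\,\sum_\la c_\mu(\la)\,\Eu_{X(x,x+\la)}(x+\nu).
\end{equation}
Part i) follows from Theorem \ref{sph_thm}. For odd unitary groups, \eqref{index} says that the character of $V_\mu$ is $\sum_\la c_\mu(\la)\mathsf E_\la$, and we need the basis dual to the $\mathsf E_\la$.

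The polynomials $f_0=1$ and $f_l=(z-2+z^{-1})m_{l-1}$ for $l\geq1$ form a basis of the symmetric Laurent polynomials in $z$. By induction, $m_k=2+\sum_{l=1}^k(k-l+1)f_l$ for $k\geq1$. So the coefficient of $f_l$ in $\sum a_\nu z^\nu$ is $\sum_\nu a_\nu$ if $l=0$, and $\sum_{\nu\geq l}(\nu-l+1)a_\nu$ if $l\geq1$. By Theorem \ref{unitary_thm} i), the number $c_\mu(\la)$ is the coefficient of $\prod_if_{\la_i}(z_i)$ in the character of $V_\mu$. This proves ii).

For iii), use the basis $1$, $m_1$ and $h_l=(z^2-2+z^{-2})m_{l-2}$ for $l\geq2$. In the same way, the coefficient of $h_l$ in $\sum a_\nu z^\nu$ is $\sum_{k\geq0}(k+1)a_{l+2k}$. Consider the following linear form on virtual characters of $\SO_{2n+1}$. Take the coefficient of $h_{\la_1}(z_1)\cdots h_{\la_r}(z_r)$, which is a virtual character of $\SO_{2(n-r)+1}$. Then restrict to $\Gamma$, and take the multiplicity of $\delta_j$. Its value on $V_\mu$ is the right hand side of iii).

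Every element of $\Gamma$ is conjugate to a point of the maximal torus with all $z_i=\pm1$, and the $h_l$ vanish there. For $j'\leq n-r$, the representation $\wedge^{j'}\bbC^{2(n-r)+1}$ contains $\delta_j$ once if $j'=j$, and not at all otherwise. By Theorem \ref{unitary_thm} ii), the linear form is therefore $1$ on $\mathsf E_\la$ and $0$ on all other $\mathsf E_{\la'}$. This proves iii).\qed

\begin{cor}
Let $G=\SU_{2n+1}$. If $x$ is absolutely special, then $c_\mu(0)=\dim V_\mu$. If $x$ is exotic, then the characteristic cycle of $\IC_\mu$ is irreducible if and only if $\mu_1\leq1$.
\end{cor}
\begin{proof}
The first statement is Theorem \ref{cc_thm} ii) for $r=0$. Let $x$ be exotic. If $\mu=(1^j,0^{n-j})$, then $\mathsf E_\mu=\chi_j$ is the character of $V_\mu$. In general, $V_\mu$ contains some character of $\Gamma\subset\SO_{2n+1}$, and every such character is conjugate to some $\delta_j$ with $j\leq n$. So $c_\mu(1^j,0^{n-j})\neq0$ for some $j$. This gives a second component if $\mu_1\geq2$.
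\end{proof}

\begin{rmk}
One recovers the conjecture of \cite{HR20}, proved in \cite{BH, PZ}, that the boundary of $X(x,x+\mu)$ is its singular locus if $x$ is absolutely special. If $G$ is not an odd unitary group, this follows from Theorem \ref{sph_thm}. For odd unitary groups, a maximal partition $\la<\mu$ has size $|\mu|$ or $|\mu|-1$. By Theorem \ref{unitary_thm} i), the coefficient of $z^\la$ in $\mathsf E_\mu$ is then at most $0$, so that the point $x+\la$ is singular.
\end{rmk}

\end{document}
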